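\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\ord#1{\vert #1 \vert}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\Z#1{\mathrm{Z}(#1)}
\def\CD#1{\mathcal{CD}(#1)}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{cnstr}{Construction}

\begin{document}

\title{Chermak-Delgado Lattices of $p$-Groups of Class at most $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Chermak-Delgado lattices of finite $p$-groups of class at most $p$: they are exactly the submodule lattices of finite self-dual modules of $p$-power order, and all of them occur in class at most 2. For every prime $p$ this fails in class $p+1$. It follows that a finite distributive lattice is the Chermak-Delgado lattice of a finite group if and only if it has an order-reversing involution. We also show that the smallest $p$-groups of class 2 whose Chermak-Delgado lattice is a chain of length $n \ge 1$ have order $p^{n+5}$.
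\end{abstract}

\maketitle

A. Chermak and A. Delgado \cite{cd} discovered that the subgroups $H$ of a finite group $G$ for which $\ord H \ord{C_G(H)}$ is largest are closed under intersections and joins. The resulting lattice $\CD G$ is modular, and taking centralizers turns it upside down. Which lattices arise in this way? The question is raised explicitly in \cite{An1}, and so far it has been studied one family at a time.

B. Brewster, P. Hauck and E. Wilcox \cite{BHW} realized every finite chain by a $p$-group of class at most 2. Their main theorem adjoins a new maximum and a new minimum to $\CD H$ whenever $H \in \CD H$ and $H/\Z H$ is an elementary abelian $p$-group. L. An, J. Brennan, H. Qu and E. Wilcox \cite{ABQW} showed that one may instead adjoin Boolean lattices, or quasi-antichains of width $p+1$, at both ends. The possible widths of quasi-antichains were found in \cite{BHW2}, and An realized the subgroup lattices of elementary abelian groups \cite{An1} and then of all finite abelian groups \cite{An2}.

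We answer the question for $p$-groups of class at most $p$. A lattice occurs for such a group if and only if it is the submodule lattice of a finite module of $p$-power order that carries a compatible non-degenerate symmetric or skew-symmetric form; it then occurs already in class at most 2 (Theorem~\ref{main}). All the families above are special cases. As applications we determine the distributive Chermak-Delgado lattices of arbitrary finite groups (Corollary~\ref{distr}), and we extend $\CD H$ by the submodule lattice of any finite module in characteristic $p$ (Theorem~\ref{ext}). For chains we find the exact minimal order in class 2, namely $p^{n+5}$ for length $n$ (Theorem~\ref{chains}). In the construction of \cite{BHW} the exponent of $p$ grows quadratically with $n$.

One would like to remove the restriction on the class from Theorem~\ref{main}. This is impossible: for each $p$ we construct a $p$-group of class $p+1$ whose Chermak-Delgado lattice is not the submodule lattice of any finite module (Theorem~\ref{sharp}). We do not have a description of the non-distributive lattices that occur for groups of larger class or for non-nilpotent groups.

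Two outside tools are used, both in showing that the condition of Theorem~\ref{main} is necessary. The Lazard correspondence replaces the commutator by a biadditive map, and the theory of non-commutative rank produces a non-degenerate form from this map.

\section{Preliminaries}\label{prelim}

Throughout, $p$ is a prime, and groups, modules and lattices are finite unless they are obviously not. For $H \le G$ put $m_G(H) = \ord H \ord{C_G(H)}$. The largest value of $m_G$ is $m(G)$, and $\CD G$ consists of the subgroups attaining it. A {\it polarity} of a lattice is an order-reversing map whose square is the identity. The following facts can be found in \cite[Section 1G]{Isaacs}, \cite[Section 1]{BHW} and \cite{BW}.

\begin{prop}\label{omnibus} Let $G$ and $G_1$ be groups.
\begin{enumerate}
\item $\CD G$ is a lattice of subgroups containing $\Z G$, with polarity $H \mapsto C_G(H)$.
\item If $G_0$ is the largest member of $\CD G$, then $\CD{G_0} = \CD G$, with the same polarity.
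\item $\CD{G \times G_1} = \{H \times H_1 \mid H \in \CD G,\ H_1 \in \CD{G_1}\}$.
\end{enumerate}
\end{prop}

A {\it pairing} is a biadditive map $b \colon V \times V \to W$ of abelian $p$-groups with $b(v,v) = 0$ for all $v$. For $U \subseteq V$ let $U^\perp = \{v \in V \mid b(U,v) = 0\}$. We call $b$ {\it balanced} if $\ord U \ord{U^\perp} \le \ord V$ for all $U \le V$. In this case $V^\perp = 0$, and we set
\begin{equation*}
\CD b = \{U \le V \mid \ord U \ord{U^\perp} = \ord V\}.
\end{equation*}

\begin{lem}\label{dict}
\begin{enumerate}
\item Let $G$ be a $p$-group. Suppose that the set $V = G/\Z G$ carries an abelian group structure and a pairing $b$ such that $b(\bar x, \bar y) = 0$ if and only if $[x,y] = 1$. Then $G \in \CD G$ if and only if $b$ is balanced. In this case $H \mapsto H/\Z G$ is an isomorphism from $\CD G$ onto $\CD b$ that carries $C_G$ to $\perp$.
\item Every balanced pairing $b \colon V \times V \to W$ is the commutator map of a $p$-group $G$ of class at most 2 with $\Z G = W$ and $G/\Z G = V$.
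\end{enumerate}
\end{lem}

\begin{proof} The function $m_G$ attains its maximum only on centralizers, and $\ord U\ord{U^\perp}$ attains its maximum only on subgroups of the form $S^\perp$ with $S \subseteq V$. By hypothesis $H \mapsto \bar H = H/\Z G$ is a bijection between these two families. It carries $C_G$ to $\perp$, and $m_G(H) = \ord{\Z G}^2\ord{\bar H}\ord{\bar H^\perp}$. This proves (1).

For (2), write $V = \langle v_1 \rangle \oplus \dots \oplus \langle v_r \rangle$ and put
\begin{equation*}
c\Bigl(\sum_i \alpha_i v_i, \sum_j \beta_j v_j\Bigr) = \sum_{i<j} \alpha_i\beta_j\, b(v_i,v_j).
\end{equation*}
Then $c$ is well defined and biadditive, and $c(u,v) - c(v,u) = b(u,v)$. Let $G$ be the set $V \times W$ with product $(u,w)(v,w') = (u+v,\, w+w'+c(u,v))$. Its center is $W$ because $V^\perp = 0$.
\end{proof}

A {\it form} on an abelian group $V$ is a biadditive map $f \colon V \times V \to \QQ/\ZZ$. We write $V^\vee = \Hom(V,\QQ/\ZZ)$ and $U^f = \{y \mid f(U,y) = 0\}$. If $f$ is non-degenerate, then $\ord U \ord{U^f} = \ord V$ for all $U \le V$.

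\begin{lem}\label{inv} Let $f$ be a non-degenerate form on $V$ and let $\mathcal S$ be a set of endomorphisms of $V$ containing the identity. For $U \le V$ put
\begin{equation*}
U^\circ = \{y \in V \mid f(sx,y) = 0 \textrm{ for all } x \in U,\ s \in \mathcal S\}.
\end{equation*}
Then $\ord U \ord{U^\circ} \le \ord V$, with equality if and only if $U$ is $\mathcal S$-invariant. In that case $U^\circ = U^f$.
\end{lem}

\begin{proof} We have $U^\circ = (\sum_{s} sU)^f$, and $\sum_s sU$ contains $U$.
\end{proof}

\section{Chains of smallest Order}\label{chainsec}

Groups of class 2 and orders $p^6$ and $p^7$ whose lattices are chains of length 1 and 2 are given in \cite[Section 2]{BHW}. We show that this pattern continues and cannot be improved.

\begin{thm}\label{chains} Let $n \ge 1$. The smallest order of a $p$-group of class 2 whose Chermak-Delgado lattice is a chain of length $n$ is $p^{n+5}$. A $p$-group of any class with this lattice has order at least $p^{n+3}$.
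\end{thm}

The existence part rests on an extension step that does not enlarge the center.

\begin{lem}\label{step} Let $V \ne 0$ and $W$ be $\FF_p$-spaces with $\dim W = 3$, and let $b \colon V \times V \to W$ be a balanced pairing such that $\CD b$ is a chain of length $n$. Then $b$ extends to a balanced pairing $\hat b$ on $\hat V = \langle x \rangle \oplus V \oplus \langle a \rangle$, with values in $W$, such that $\CD{\hat b}$ is a chain of length $n+2$.
\end{lem}

\begin{proof} Let $K$ be the atom of $\CD b$ and fix $0 \ne w \in W$. There are $\ord K^3$ linear maps $K \to W$. At most $\ord{V : K^\perp}\ord K = \ord K^2$ of them have the form
\begin{equation*}
k \mapsto b(v,k) + \varphi(k)w \qquad \textrm{with } v \in V,\ \varphi \in \Hom(K,\FF_p).
\end{equation*}
Choose a linear map $\theta \colon V \to W$ whose restriction to $K$ is not of this form. Define $\hat b$ by $\hat b(a,V) = 0$, $\hat b(x,a) = w$ and $\hat b(x,v) = \theta(v)$ for $v \in V$.

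Put $V_1 = V \oplus \langle a \rangle = a^\perp$. For $U \le \hat V$ let $\alpha(U) = \dim(U \cap \langle a \rangle)$, let $\xi(U) = \dim\,(U+V_1)/V_1$, and let $\bar U$ be the projection of $U \cap V_1$ to $V$. Then $\dim U = \alpha(U) + \dim \bar U + \xi(U)$. If $\hat b(U,U') = 0$, then $b(\bar U, \bar U') = 0$, and
\begin{equation*}
\alpha(U) + \xi(U') \le 1, \qquad \alpha(U') + \xi(U) \le 1, \qquad \dim \bar U + \dim \bar U' \le \dim V.
\end{equation*}
Hence $\hat b$ is balanced. Clearly $0$, $\hat V$ and the spaces $U_0 \oplus \langle a \rangle$ with $U_0 \in \CD b$ belong to $\CD{\hat b}$. It remains to show that nothing else does.

Let $U \in \CD{\hat b}$ and $U' = U^\perp$. All three inequalities are equalities, so $\bar U, \bar U' \in \CD b$. If $\alpha(U) = \alpha(U') = 1$, then $\xi(U) = 0$ and $U = \bar U \oplus \langle a \rangle$. Suppose that $\alpha(U) = 0$. Then $U'$ contains an element $x + v + \gamma a$ with $v \in V$ and $\gamma \in \FF_p$. If $\bar U \ne 0$, then $K \le \bar U$, so there is a linear $\varphi$ such that $k + \varphi(k)a \in U$ for all $k \in K$. This gives $\theta(k) + b(v,k) + \varphi(k)w = 0$, against the choice of $\theta$. Thus $\alpha(U) = 0$ forces $\bar U = 0$, and hence $\bar U' = V \ne 0$. By the same argument applied to $U'$ we must have $\alpha(U') = 1$, so $\xi(U) = 0$ and $U = 0$. Symmetrically, $\alpha(U') = 0$ gives $U' = 0$ and $U = \hat V$.
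\end{proof}

\begin{lem}\label{derived} If $G$ is a $p$-group of class 2 with $G \in \CD G$ and $\CD G$ is a chain, then $\ord{G'} \ge p^3$.
\end{lem}

\begin{proof} Let $b$ be the commutator map on $V = G/\Z G$, with values in $G'$. If $G'$ is cyclic, then $b$ is a non-degenerate form, so $\CD b$ consists of all subgroups of $V$. As $V$ is not cyclic, this is not a chain.

Suppose that $G'$ is elementary abelian of order $p^2$. Then $V$ is an $\FF_p$-space. Let $0 \ne \lambda \in \Hom(G',\FF_p)$. If $v \ne 0$ lies in the radical of $\lambda b$, then $v^\perp$ has codimension at most 1, so $\langle v \rangle$ is the atom of $\CD b$. Since $V^\perp = 0$, this cannot happen for two linearly independent $\lambda$. We may therefore write $b = (f,g)$ with $f$ non-degenerate, and $g(x,y) = f(Tx,y)$ for an endomorphism $T$. As $f$ and $g$ are alternating, $f(Tx,y) = f(x,Ty)$.

By Lemma~\ref{inv}, $\CD b$ is the lattice of $T$-invariant subspaces. It is a chain, so $V$ is spanned by the vectors $T^iv$ for some $v$. But $f(T^iv,T^jv)$ equals $f(T^kv,T^kv) = 0$ if $i+j = 2k$, and equals $g(T^kv,T^kv) = 0$ if $i+j = 2k+1$. Hence $f = 0$, a contradiction.
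\end{proof}

\begin{proof}[Proof of Theorem~\ref{chains}] The groups of orders $p^6$ and $p^7$ mentioned above lie in their own Chermak-Delgado lattices. Their central quotients are elementary abelian, and their centers are elementary abelian of order $p^3$. Applying Lemma~\ref{step} repeatedly to their commutator maps, we obtain for each $n \ge 1$ a balanced pairing with $\dim V = n+2$ and $\dim W = 3$ whose lattice is a chain of length $n$. Lemma~\ref{dict} gives a group of class 2 and order $p^{n+5}$.

Conversely, let $G$ be a $p$-group whose lattice is $H_0 < \dots < H_n$. By Proposition~\ref{omnibus} we may assume that $H_n = G$. We have $C_G(H_i) = H_{n-i}$. Put $k = \lfloor n/2 \rfloor$ and $B = H_{k+1}$, so that $\Z B = C_G(B) = H_{n-k-1} < B$. If $\ord{B : \Z B} = p^2$, then the $p+1$ subgroups strictly between $\Z B$ and $B$ are abelian and have measure at least $\ord B \ord{\Z B} = m(G)$, which is impossible in a chain. So $\ord{B : \Z B} \ge p^3$. For even $n$ this index is $\ord{H_{k+1} : H_k}^2$, and hence at least $p^4$. The remaining $n-1$ or $n-2$ steps of the chain each have index at least $p$, so $\ord{G : \Z G} \ge p^{n+2}$ in both cases. Finally $\ord{\Z G} \ge p$, and in class 2 Lemma~\ref{derived} gives $\ord{\Z G} \ge p^3$.
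\end{proof}

Without a bound on the class the minimal order is thus $p^{n+3}$, $p^{n+4}$ or $p^{n+5}$. For $n \le 2$ it is determined in \cite{BHW}; we leave the other cases open.

\section{A Realization Theorem}\label{real}

A {\it self-dual $p$-module} is a triple $(M,f,R)$, where $M$ is an abelian $p$-group, $f$ is a non-degenerate symmetric or skew-symmetric form on $M$, and $R$ is a subring of $\End(M)$ that contains the identity and is closed under adjoints. Here the adjoint $r^*$ of $r$ is defined by $f(rx,y) = f(x,r^*y)$. The lattice $\Sub_R(M)$ of submodules then has the polarity $U \mapsto U^f$.

\begin{thm}\label{main} For a lattice $L$ with a polarity the following are equivalent, all isomorphisms being required to respect polarities.
\begin{enumerate}
\item $L \cong \CD G$ for a $p$-group $G$ of class at most $p$.
\item $L \cong \CD G$ for a $p$-group $G$ of class at most 2 with $G \in \CD G$.
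\item $L \cong \Sub_R(M)$ for a self-dual $p$-module $(M,f,R)$.
\end{enumerate}
If $pM = 0$ in (3), then $\Z G$ and $G/\Z G$ can be taken elementary abelian in (2).
\end{thm}

For example, every abelian $p$-group has a non-degenerate symmetric form, and taking for $R$ the multiples of the identity gives the subgroup lattices of \cite{An1,An2}. Taking $M = \FF_q^{\,n}$ and $R = \FF_q$, with the trace of the dot product, gives all subspace lattices over finite fields. For $n = 2$ these are the quasi-antichains of \cite{BHW2}. By Proposition~\ref{omnibus}, the theorem also describes the lattices of all nilpotent groups of class 2.

\begin{cnstr} Let $(M,f,R)$ be a self-dual $p$-module. First we make $f$ alternating by passing to $M \oplus M$, the ring of $2 \times 2$ matrices over $R$, and the form $f(x_1,y_2) - f(y_1,x_2)$. This is again a self-dual $p$-module. Its submodules are the groups $U \oplus U$ with $U \in \Sub_R(M)$, so the lattice and its polarity are unchanged.

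Now assume that $f$ is alternating. Put $V = M \oplus M$ and $F(x,y) = f(x_1,y_1) + f(x_2,y_2)$. Let $\mathcal S$ consist of the identity and the maps
\begin{equation*}
e(x_1,x_2) = (x_1,0), \qquad T_r(x_1,x_2) = (r^*x_2,\, rx_1) \quad (r \in R).
\end{equation*}
Each form $F(sx,y)$ with $s \in \mathcal S$ is alternating; for instance $F(T_rx,x) = f(x_2,rx_1) + f(rx_1,x_2) = 0$. If $p^k$ is the exponent of $M$, we obtain a pairing
\begin{equation*}
b(x,y) = \bigl(F(sx,y)\bigr)_{s \in \mathcal S} \quad \textrm{with values in } W = (p^{-k}\ZZ/\ZZ)^{\mathcal S}.
\end{equation*}
\end{cnstr}

For the opposite direction we need two lemmas. The first is in the spirit of V. Naik's Lazard correspondence up to isoclinism \cite{Naik}; we prove the form we use. From \cite[Chapters 9 and 10]{Khukhro} we take the following standard facts. Let $\mathfrak L$ be the free nilpotent Lie algebra of class $p$ over $\QQ$ on $x,y,z$, with bracket $\{\ ,\ \}$. It is a group under the Baker-Campbell-Hausdorff product, and the components of degree less than $p$ of this product have coefficients in $\ZZ_{(p)}$. By a {\it word} we mean a group word in which exponents from $\ZZ_{(p)}$ are allowed. An equation between words in $x,y,z$ that is true in $\mathfrak L$ is a law in all $p$-groups of class at most $p$. Finally, there is a word $s(x,y)$, equal in $\mathfrak L$ to $x+y$ plus terms of degree $p$, which makes every $p$-group of class less than $p$ into an abelian group, with the same inverses.

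\begin{lem}\label{lazard} Every $p$-group $G$ of class at most $p$ satisfies the hypothesis of Lemma~\ref{dict} (1).
\end{lem}

\begin{proof} Let $\Lambda_k \subseteq \mathfrak L$ be the $\ZZ_{(p)}$-span of the Lie monomials of degree at least $k$ in $x$ and $y$, so that $\Lambda_{p+1} = 0$. We claim that group commutators satisfy
\begin{equation}
[u,v] \in \{u,v\} + \Lambda_{k+2} \qquad \textrm{for } u \in \Lambda_k,\ v \in \Lambda_1. \tag{*}
\end{equation}
Indeed $v^{-1}uv = u + d$, where $d = \{u,v\} + \frac1{2!}\{\{u,v\},v\} + \cdots$. The terms with $p$ or more copies of $v$ vanish, so $d \in \{u,v\} + \Lambda_{k+2}$. Now $[u,v]$ is the product of $-u$ and $u+d$. Its component of degree 1 is $d$. Its component of degree $j \ge 2$ is a combination of monomials of length $j$ in $u$ and $d$ that involve $d$, and these lie in $\Lambda_{k+j}$. This component therefore vanishes for $j \ge p$ and lies in $\Lambda_{k+2}$ for $j < p$, which proves (*).

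For $k \ge 2$ and $u,v \in \Lambda_k$ we similarly have $uv \in u + v + \Lambda_{k+1}$, because the components of degree $j \ge p$ vanish. By (*), a left-normed commutator of weight $k$ in $x,y$ is congruent modulo $\Lambda_{k+1}$ to the corresponding Lie monomial. Downward induction on $k \ge 2$ now shows that every element of $\Lambda_k$ is a product of $\ZZ_{(p)}$-powers of commutators of weight at least $k$. Applying this to $[x,y]^{-1}\{x,y\} \in \Lambda_3$, we obtain a word
\begin{equation*}
\beta(x,y) = [x,y] \cdot (\textrm{powers of commutators of weight at least 3})
\end{equation*}
that equals $\{x,y\}$ in $\mathfrak L$. Then $\beta(u,v) = \{u,v\}$ for all $u,v \in \mathfrak L$. Terms of degree $p$ are central, and $s(u,v) = u+v$ when $u,v \in \{\mathfrak L, \mathfrak L\}$. Hence
\begin{equation*}
\beta(s(x,y),z) = s(\beta(x,z),\beta(y,z)), \qquad \beta(y,x) = \beta(x,y)^{-1}, \qquad \beta(x,x) = 1
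\end{equation*}
hold in $\mathfrak L$, and therefore in $G$.

Both $V = G/\Z G$ and $W = G'$ have class less than $p$, so they are abelian groups under $s$. The value $\beta(g,h)$ depends only on the cosets of $g$ and $h$, and so $\beta$ induces a pairing $V \times V \to W$. If $[g,h] = 1$, then $\beta(g,h) = 1$. If $\beta(g,h) = 1$, then the nilpotent group $H = \langle g,h \rangle$ satisfies $\gamma_2(H) = \gamma_3(H)$ and is abelian.
\end{proof}

The second lemma is a known theorem on non-commutative rank. See \cite[Section 1]{IQS}, where small finite fields are included and the history is described.

\begin{lem}\label{ncrank} Let $X$ and $Y$ be $\FF_p$-spaces of the same finite dimension, and let $\mathcal B$ be a subspace of $\Hom(X,Y)$ such that $\dim \sum_{B \in \mathcal B} BU \ge \dim U$ for all $U \le X$. Then for some $d \ge 1$ there is a $d \times d$ matrix with entries in $\mathcal B$ that maps $X^d$ bijectively onto $Y^d$.
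\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}] Assume (3), and let $b$ be as in the construction. A subgroup of $V = M \oplus M$ is invariant under $e$ and $T_1$ exactly when it has the form $U \oplus U$. It is then invariant under all $T_r$ exactly when $U$ is a submodule. By Lemma~\ref{inv}, $b$ is balanced, $\CD b = \{U \oplus U \mid U \in \Sub_R(M)\}$, and $(U \oplus U)^\perp = U^f \oplus U^f$ for these $U$. Lemma~\ref{dict} now gives (2), as well as the last assertion of the theorem. Clearly (2) implies (1).

Assume (1). By Proposition~\ref{omnibus} and Lemmas~\ref{dict} and~\ref{lazard}, we have $L \cong \CD b$ for a balanced pairing $b \colon V \times V \to W$. For $\lambda \in W^\vee$ define $B_\lambda \colon V \to V^\vee$ by $B_\lambda v = \lambda b(v,\cdot)$. For $U \le V$ the annihilator of $\sum_\lambda B_\lambda U$ is $U^\perp$, so
\begin{equation*}
\Bigl\vert \sum_\lambda B_\lambda U \Bigr\vert = \ord{V : U^\perp} \ge \ord U.
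\end{equation*}
Let $X$ and $Y$ be the subgroups of $V$ and $V^\vee$ annihilated by $p$. They have the same dimension, and the restrictions of the $B_\lambda$ to $X$ form a subspace of $\Hom(X,Y)$ to which Lemma~\ref{ncrank} applies. Thus some $d \times d$ matrix of maps $B_\lambda$ gives a homomorphism $V^d \to (V^\vee)^d$ whose kernel has no element of order $p$. This homomorphism is bijective. In other words, there is a non-degenerate form on $V^d$ of the shape $t(x,y) = \sum_{i,j} \lambda_{ij}\, b(x_i,y_j)$ with $\lambda_{ij} \in W^\vee$.

Put $M = V^d \oplus V^d = V^{2d}$ and
\begin{equation*}
f((x,x'),(y,y')) = t(x,y') - t(y,x').
\end{equation*}
This form is alternating and non-degenerate. It belongs to the group $\mathcal F$ of all forms $\sum_{i,j=1}^{2d} \mu_{ij}\, b(u_i,v_j)$ on $M$ with $\mu_{ij} \in W^\vee$. For $g \in \mathcal F$ define $r_g \in \End(M)$ by $g(u,v) = f(r_gu,v)$. Let $\mathcal S$ be the set of all $r_g$, and let $R$ be the ring it generates. The adjoint of $r_g$ is $r_{g'}$, where $g'(u,v) = -g(v,u)$, and $g' \in \mathcal F$. So $(M,f,R)$ is a self-dual $p$-module.

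If $a$ is a $2d \times 2d$ integer matrix, then $f(au,v)$ lies in $\mathcal F$, whence $a \in \mathcal S$. Consequently every submodule of $M$ has the form $U^{2d}$ with $U \le V$. For any $U \le V$ we have $(U^{2d})^\circ = (U^\perp)^{2d}$ in the notation of Lemma~\ref{inv}. By that lemma, $U^{2d}$ is a submodule if and only if $\ord U\ord{U^\perp} = \ord V$, and then $(U^{2d})^f = (U^\perp)^{2d}$. Thus $U \mapsto U^{2d}$ is an isomorphism from $\CD b$ onto $\Sub_R(M)$ that respects polarities.
\end{proof}

\section{Distributive Lattices and an Extension Theorem}\label{appl}

For distributive lattices the obvious necessary condition is sufficient, so that no restriction on the group is needed.

\begin{cor}\label{distr} A distributive lattice is the Chermak-Delgado lattice of a group if and only if it has a polarity. For each prime $p$, each such polarity is realized by a $p$-group $G$ with $\Z G$ and $G/\Z G$ elementary abelian.
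\end{cor}

\begin{proof} Let $L$ be distributive with polarity $\perp$, and let $J$ be its set of join-irreducible elements. By Birkhoff's theorem, $x \mapsto D_x = \{j \in J \mid j \le x\}$ identifies $L$ with the lattice of down-sets of $J$. For $j \in J$ there is a largest $m_j \in L$ with $j \not\le m_j$, and it is meet-irreducible. Put $\sigma(j) = m_j^\perp \in J$. Then $\sigma$ reverses order, and
\begin{equation*}
\sigma(j) \le x^\perp \quad \textrm{if and only if} \quad j \not\le x.
\end{equation*}
Using this twice shows that $\sigma^2(j) \le x$ if and only if $j \le x$. So $\sigma^2 = 1$ and $D_{x^\perp} = J \setminus \sigma(D_x)$.

Let $M$ be the $\FF_p$-space with basis $\{e_j \mid j \in J\}$. Define a symmetric form by $f(e_i,e_j) = 1/p$ if $j = \sigma(i)$, and $f(e_i,e_j) = 0$ otherwise. Let $R$ be spanned by the matrix units $E_{ij} \colon e_j \mapsto e_i$ with $i \le j$. The adjoint of $E_{ij}$ is $E_{\sigma(j)\sigma(i)} \in R$. The submodules are the spans of the down-sets, and the orthogonal of the span of $D$ is the span of $J \setminus \sigma(D)$. Now apply Theorem~\ref{main}.
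\end{proof}

The next theorem contains the extension theorem of \cite{BHW}, on whose semidirect product its proof is modelled, as the case $N = \FF_p$. The lattices of \cite{ABQW} come from $N = \FF_p^{\,m}$ over the diagonal matrices and from $N = \FF_p^{\,2}$ over $\FF_p$.

\begin{thm}\label{ext} Let $H$ be a $p$-group with $H \in \CD H$ and $H/\Z H$ elementary abelian, and let $N$ be a module over an $\FF_p$-algebra $S$. There is a $p$-group $G \ge H$ with $G \in \CD G$ and $G/\Z G$ elementary abelian, and a normal subgroup $K$ of $G$ with $K \cap H = 1$, such that $\CD G$ is the union of
\begin{enumerate}
\item an interval from $\Z G$ to $K\Z H$ isomorphic to $\Sub_S(N)$,
\item the interval $\{K\tilde H \mid \tilde H \in \CD H\}$, and
\item an interval from $KH$ to $G$ isomorphic to the dual of $\Sub_S(N)$.
\end{enumerate}
\end{thm}

\begin{proof} Give $M = N \oplus N^\vee$ the form $f((u,\varphi),(u',\varphi')) = \varphi'(u) - \varphi(u')$. Let $R$ consist of the maps
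\begin{equation*}
(u,\varphi) \mapsto (su + \theta\varphi,\ \varphi \circ s') \qquad (s,s' \in S,\ \theta \in \Hom_{\FF_p}(N^\vee,N)).
\end{equation*}
This ring is closed under adjoints. Its submodules are the $S$-submodules of $N$ and their orthogonals, and $N^f = N$. Theorem~\ref{main} yields a $p$-group $P \in \CD P$ with $V_P = P/\Z P$ elementary abelian, and a member $A = C_P(A)$ of $\CD P$ that is comparable with all members. The interval below $A$ is isomorphic to $\Sub_S(N)$.

Put $V_H = H/\Z H$ and $T = V_H \otimes (P/A)$. Let $P$ act on $H \times T$ by centralizing $T$ and by $h^x = h \cdot (\bar h \otimes xA)$. Set $G = (H \times T) \rtimes P$ and $K = TA$. Then $\Z G = \Z H \times T \times \Z P$ and $G/\Z G = V_H \oplus V_P$. The commutator map $b$ of $G$ has two independent parts. One is the commutator map $b_0$ of $H \times P$. The other is
\begin{equation*}
b_1((v,x),(v',x')) = v \otimes \pi x' - v' \otimes \pi x \in T,
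\end{equation*}
where $\pi \colon V_P \to P/A$ is the natural map.

As $b_0$ is balanced, so is $b$, and $\CD b$ consists of those members of $\CD{b_0}$ that are $b_1$-orthogonal to their $b_0$-orthogonal. By Proposition~\ref{omnibus} the members of $\CD{b_0}$ are the sums $U_H \oplus U_P$ of members for the two factors, and the condition reads
\begin{equation*}
U_H \otimes \pi(U_P^\perp) = 0 \qquad \textrm{and} \qquad U_H^\perp \otimes \pi(U_P) = 0.
\end{equation*}
Write $\bar A = A/\Z P$. The first equation says that $U_H = 0$ or $U_P \ge \bar A$, and the second that $U_H = V_H$ or $U_P \le \bar A$. Thus $U_H = 0$ if $U_P < \bar A$, the space $U_H$ is unrestricted if $U_P = \bar A$, and $U_H = V_H$ if $U_P > \bar A$. By Lemma~\ref{dict} this is the assertion.
\end{proof}

\section{Groups of Class $p+1$}\label{beyond}

We show that the bound on the class in Theorem~\ref{main} is best possible for every prime.

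\begin{thm}\label{sharp} There is a $p$-group $G$ of class $p+1$ such that $\CD G$ is not isomorphic to the submodule lattice of any finite module. In particular, $\CD G$ is not the Chermak-Delgado lattice of any nilpotent group of class at most 2.
\end{thm}

In this section $E = (\ZZ/p^2\ZZ)^3$, with standard basis $e_1,e_2,e_3$, and $\Sub(E)$ is its subgroup lattice. The obstruction is that $\Sub(E)$ remembers multiplication by $p$. The proof is the classical computation with a von Neumann frame.

\begin{lem}\label{frame} If $N$ is an $R$-module and $\phi \colon \Sub(E) \to \Sub_R(N)$ is a lattice isomorphism, then $\phi(pE) = pN$.
\end{lem}

\begin{proof} We have $N = N_1 \oplus N_2 \oplus N_3$ with $N_i = \phi\langle e_i \rangle$. For $j = 2,3$ the module $\phi\langle e_1 + e_j \rangle$ complements both $N_1$ and $N_j$ in $N_1 \oplus N_j$, so it is the graph of an isomorphism $N_1 \to N_j$. Use these isomorphisms to identify $N$ with $N_1^3$. Then the formula
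\begin{equation*}
\phi\langle a_1e_1 + a_2e_2 + a_3e_3 \rangle = \{(a_1u,a_2u,a_3u) \mid u \in N_1\}
\end{equation*}
holds for $e_1$, $e_2$, $e_3$, $e_1+e_2$ and $e_1+e_3$. By induction on $n \ge 0$ it extends to the left sides of
\begin{equation*}
\begin{aligned}
\langle e_2 - e_3 \rangle &= \langle e_1+e_2,\ e_1+e_3 \rangle \cap \langle e_2,\ e_3 \rangle,\\
\langle e_1 + ne_2 + e_3 \rangle &= \langle e_1+ne_2,\ e_3 \rangle \cap \langle e_1+e_3,\ e_2 \rangle,\\
\langle e_1 + (n+1)e_2 \rangle &= \langle e_1+ne_2+e_3,\ e_2-e_3 \rangle \cap \langle e_1,\ e_2 \rangle,\\
\langle pe_2 \rangle &= \langle e_1+pe_2,\ e_1 \rangle \cap \langle e_2 \rangle,
\end{aligned}
\end{equation*}
since the corresponding equations hold in $N_1^3$. Thus $\phi\langle pe_2 \rangle = pN_2$. By symmetry $\phi\langle pe_i \rangle = pN_i$ for each $i$, and we take the sum.
\end{proof}

\begin{cnstr} Let $Y = (\FF_p[t]/(t^{p+1}))^4$ and $D = tY$. For $e = \sum a_ie_i \in E$ let $\rho(e)$ be multiplication by $(1+t)^{a_1}$ on $Y$. This is well defined because $(1+t)^{p^2} = 1 + t^{p^2}$ acts trivially. Let $X$ be the set $E \oplus D$ with the product
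\begin{equation*}
(e,d)(e',d') = (e+e',\ d + \rho(e)d').
\end{equation*}
The group $X$ acts faithfully on $M = \ZZ/p^2\ZZ \oplus E \oplus Y$ by
\begin{equation*}
(e,d) \cdot (k,u,y) = (k,\ u + ke,\ \rho(e)y + kd).
\end{equation*}
Define $G = M^\vee \rtimes X$, using the dual action. Let $\mathcal L$ be the lattice of those additive subgroups $U$ of $E \oplus D$ that contain $(\rho(e)-1)Y$ whenever $(e,d) \in U$. It includes all subgroups of $D$ and all subgroups containing $D$.
\end{cnstr}

\begin{lem}\label{interval} The group $G$ has class at most $p+1$, and $\CD G$ has an interval isomorphic to $\mathcal L$.
\end{lem}

\begin{proof} For a subgroup $A$ of $X$, the group $[M,A] \le E \oplus D$ is generated additively by the set $A$ and the groups $(\rho(e)-1)Y$ with $(e,d) \in A$. Hence $\ord{[M,A]} \ge \ord A$, with equality if and only if the set $A$ belongs to $\mathcal L$. Every member of $\mathcal L$ is a subgroup of $X$, as the product and the sum of $(e,d)$ and $(e',d')$ differ by $(\rho(e)-1)d'$. Since $C_{M^\vee}(A)$ is the annihilator of $[M,A]$, we obtain
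\begin{equation*}
\ord A \ord{C_{M^\vee}(A)} \le \ord M, \quad \textrm{with equality if and only if } A \in \mathcal L.
\end{equation*}

Let $H \le G$, and let $A$ and $B$ be the images of $H$ and $C_G(H)$ in $X$. Then $H \cap M^\vee \le C_{M^\vee}(B)$ and $C_G(H) \cap M^\vee \le C_{M^\vee}(A)$, so $m_G(H) \le \ord M^2$. Because $X$ acts faithfully, $m_G(M^\vee A) = \ord M \ord A \ord{C_{M^\vee}(A)}$ for all $A \le X$. Thus $m(G) = \ord M^2$, and the members of $\CD G$ containing $M^\vee$ are the groups $M^\vee A$ with $A \in \mathcal L$.

Finally $[M,X] = E \oplus D$, and the $k$-fold commutator $[M,X,\dots,X]$ equals $t^kY$ for $k \ge 2$. It vanishes for $k = p+1$, and so does the corresponding commutator for $M^\vee$. Also $\gamma_{k+1}(X) = t^kD$ for $k \ge 1$. Hence $\gamma_{p+2}(G) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}] An interval in a submodule lattice is again a submodule lattice. Suppose therefore that $\mathcal L \cong \Sub_R(N)$, and let $N_0$ correspond to $D$. Then $\Sub_R(N_0)$ is the subspace lattice of an $\FF_p$-space of dimension $4p$. So $N_0$ is semisimple, and the sum of two distinct simple submodules has exactly $p+1$ simple submodules. It follows that the simple submodules of $N_0$ are isomorphic and have endomorphism ring $\FF_p$. Hence $pN_0 = 0$, and $pN$ is a homomorphic image of $N/N_0$. As $\Sub_R(N/N_0) \cong \Sub(E)$, the length of $pN$ is at most 6.

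Let $U \in \mathcal L$ correspond to $pN$. Lemma~\ref{frame}, applied to $N/N_0$, gives $U + D = pE \oplus D$. In particular $U$ contains an element $(pe_1,d)$, and therefore
\begin{equation*}
U \cap D \ge ((1+t)^p - 1)Y = t^pY.
\end{equation*}
Thus $pN \cap N_0$ has length at least $\dim t^pY = 4$, while $(pN+N_0)/N_0$ has length 3. So $pN$ has length at least 7, a contradiction.

By Theorem~\ref{main} the class of $G$ exceeds $p$, and so it is $p+1$. The last assertion follows from Theorem~\ref{main} and Proposition~\ref{omnibus}, since a direct product of submodule lattices is a submodule lattice over the product of the rings.
\end{proof}

Lemma~\ref{frame} also explains why Theorem~\ref{ext}, like the extension theorem of \cite{BHW}, asks that $H/\Z H$ be elementary abelian rather than merely abelian.

\begin{cor} There is a $p$-group $H \in \CD H$ of class 2 such that no $p$-group of class at most $p$ has as its Chermak-Delgado lattice a copy of $\CD H$ with a new maximum and a new minimum adjoined.
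\end{cor}

\begin{proof} By Theorem~\ref{main} we can choose $H$ with $\CD H \cong \Sub(E)$. If the extended lattice occurred, the same theorem would give a module $N$ with a unique minimal submodule $N_0$ and $\Sub_R(N/N_0) \cong \Sub(E)$. By Lemma~\ref{frame}, $p(N/N_0)$ has length 3. Hence $pN$ contains $N_0$, has length 4, and has a unique minimal submodule. In particular, multiplication by $p$ on $N$ lowers the length from 7 to 4, so its kernel is non-zero and contains $N_0$. Thus $pN$ is an image of $N/N_0$, and $\Sub_R(pN)$ is the subgroup lattice of a quotient of $E$ of order $p^4$. Such a quotient is not cyclic, so it has more than one minimal subgroup, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An1} L. An, \emph{Groups whose Chermak-Delgado lattice is a subgroup lattice of an elementary abelian $p$-group}, Comm. Algebra \textbf{50} (2022), 2846--2853.

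\bibitem{An2} L. An, \emph{Groups whose Chermak-Delgado lattice is a subgroup lattice of an abelian group}, Canad. Math. Bull., published online June 2022.

\bibitem{ABQW} L. An, J. P. Brennan, H. Qu and E. Wilcox, \emph{Chermak-Delgado lattice extension theorems}, Comm. Algebra \textbf{43} (2015), 2201--2213.

\bibitem{BHW} B. Brewster, P. Hauck and E. Wilcox, \emph{Groups whose Chermak-Delgado lattice is a chain}, J. Group Theory \textbf{17} (2014); arXiv:1305.2327.

\bibitem{BHW2} B. Brewster, P. Hauck and E. Wilcox, \emph{Quasi-antichain Chermak-Delgado lattices of finite groups}, Arch. Math. \textbf{103} (2014), 301--311.

\bibitem{BW} B. Brewster and E. Wilcox, \emph{Some groups with computable Chermak-Delgado lattices}, Bull. Aust. Math. Soc. \textbf{86} (2012), 29--40.

\bibitem{cd} A. Chermak and A. Delgado, \emph{A measuring argument for finite groups}, Proc. Amer. Math. Soc. \textbf{107} (1989), 907--914.

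\bibitem{Isaacs} I. M. Isaacs, \emph{Finite Group Theory}, Graduate Studies in Mathematics 92, Amer. Math. Soc., 2008.

\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity \textbf{27} (2018), 561--593; arXiv:1512.03531.

\bibitem{Khukhro} E. I. Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}, London Math. Soc. Lecture Note Series 246, Cambridge University Press, 1998.

\bibitem{Naik} V. Naik, \emph{Lazard correspondence up to isoclinism}, Ph.D. thesis, University of Chicago, 2013.

\end{thebibliography}

\end{document}
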